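\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{PropOne}{Proposition 1}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\cd}{cd}

\title{One-relator quotients of graph products over cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
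We solve the word problem, and prove an optimal Freiheitssatz, for the one-relator quotients of every right-angled Artin group whose graph contains no full line of length three. For graph products of effectively locally indicable groups, we show that these are exactly the graphs over which solvability of the word problem in one-relator quotients is preserved.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two theorems of Magnus lie at the base of the theory of one-relator groups \cite{LS}. One solves the word problem. The other, the Freiheitssatz, states that a set of generators remains free in the quotient unless the relator can be conjugated into the subgroup that they generate. We ask how far these theorems extend when the free group is replaced by a right-angled Artin group or a graph product.

Let $\ga$ be a finite simplicial graph with vertex set $V$, and let $\mathfrak{G}=\{G_v\mid v\in V\}$ be a family of groups. The \emph{graph product} $\ga\mathfrak{G}$, introduced by Green \cite{Green}, is the largest quotient of $\ast_{v\in V}G_v$ in which the groups at adjacent vertices commute. If every $G_v$ is infinite cyclic, it is the \emph{right-angled Artin group} $A_\ga$. For $U\subseteq V$ we write $\ga_U$ for the full subgraph on $U$, and $A_U$ for the corresponding subgroup of $A_\ga$. A \emph{node} of a graph is a vertex joined to all the others.

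\begin{Def}
A finite graph is a \emph{cograph} if none of its full subgraphs is isomorphic to $L_3$, the line with four vertices and three edges. A subset $U\subseteq V$ is \emph{admissible} if every vertex of $U$ that has a neighbour outside $U$ is a node of $\ga_U$.
\end{Def}

Antol\'in and Kar \cite{AK} treated \emph{starred} graphs, that is, cographs with no full cycle of length four. They solved the word problem in all one-relator quotients of starred right-angled Artin groups, and of direct products of such groups. For starred graphs they also proved a Freiheitssatz for two kinds of subsets $U$: sets of nodes of $\ga$, and \emph{sub-stars}, which consist of all the nodes together with some components of the rest of the graph. Later, Duncan and Juh\'asz \cite{DJ} allowed more general graphs and placed conditions on the relator instead. Their main theorem on the word problem concerns powers $s^n$ with $n\geq 4$, where $s$ satisfies certain conditions at a vertex whose link is complete. Our first theorem places no condition on the relator.

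\begin{ThmA}
Let $\ga$ be a cograph.
\begin{enumerate}
\item[(i)] For every $g\in A_\ga$, the word problem is solvable in $A_\ga/\ncl{g}$. The algorithm is uniform in $\ga$ and $g$.
\item[(ii)] A subset $U\subseteq V$ is admissible if and only if $A_U$ naturally embeds in $A_\ga/\ncl{g}$ for every $g$ that is not conjugate into $A_U$.
\end{enumerate}
\end{ThmA}

Sets of nodes and sub-stars are admissible, so this contains \cite[Theorem A]{AK}. Part (ii) gives more even for starred graphs, since it applies to every complete subgraph.

Thus cycles of length four need not be excluded. Our main result shows that, for graph products, the line $L_3$ must be. Effectively locally indicable groups are defined in Section \ref{sec:eli}.

\begin{ThmB}
For a finite graph $\ga$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\ga$ is a cograph.
\item[(ii)] Let $\mathfrak{G}$ be any family of finitely generated, effectively locally indicable groups, all of whose one-relator quotients have solvable word problem. Then all one-relator quotients of $\ga\mathfrak{G}$ have solvable word problem.
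\item[(iii)] Every one-relator quotient of $A_\ga$ has finite cohomological dimension over $\Q$.
\item[(iv)] No one-relator quotient of $A_\ga$ contains Thompson's group $F$.
\end{enumerate}
\end{ThmB}

Poly-(infinite cyclic) groups satisfy the hypotheses in (ii), because their quotients are polycyclic. We therefore obtain the following extension of \cite[Theorem B]{AK}.

\begin{Cor}
Every one-relator quotient of a graph product of poly-(infinite cyclic) groups over a cograph has solvable word problem.
\end{Cor}

Cycles of length four are excluded in \cite{AK} because the treatment of free products there requires solvable uniform membership problem in the factors. This fails in $F_2\times F_2$, where $F_2$ is the free group of rank two \cite{Mikhailova}. We use the following statement, which has no such hypothesis.

\begin{ThmC}
Let $A$ and $B$ be effectively locally indicable groups, and let $w\in A*B$ be conjugate into neither factor. Then the membership problem for $A$ and the word problem are solvable in $(A*B)/\ncl{w}$, uniformly in $w$ and in the algorithms for $A$ and $B$.
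\end{ThmC}

The solution of the word problem for such products goes back to Mazurovskii \cite{Mazurovskii} (see also \cite{DH}), and we claim no novelty for that part. We give a full proof of the form that we need.

The negative half of Theorem B comes from a single relator that forces many commutation relations. For $m\geq 2$, let $\Delta_m$ be the graph on $\{0,1,\dots,m+1\}$ in which $i$ and $j$ are adjacent when $|i-j|\geq 2$. Note that $\Delta_2\cong L_3$.

\begin{PropOne}
Let $G$ be the graph product over $\Delta_m$ with an infinite cyclic group $\gen{p_i}$ at each vertex $i\leq m$, and a locally indicable group $Y$ at the vertex $m+1$. Given $r_1,\dots,r_m\in Y$, put
$$q=p_mp_{m-1}\cdots p_1,\qquad g=(r_1q)(r_2q)\cdots(r_mq)\,q .$$
Then an element $y\in Y$ commutes with $q^{-m}p_0q^m$ in $G/\ncl{g}$ if and only if $y$ belongs to the subgroup $\gen{r_1,\dots,r_m}$ of $Y$.
\end{PropOne}

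As a by-product, no fixed power of the relator can replace the hypotheses of Theorem A(i) or those of \cite{DJ}.

\begin{Cor}\label{cor:powers}
For every $n\geq 1$ there are a finite graph $\ga$ and an element $h\in A_\ga$ such that $A_\ga/\ncl{h^n}$ has unsolvable word problem.
\end{Cor}

We do not obtain a converse to Theorem A(i) within the class of right-angled Artin groups. Our counterexample over $L_3$ has one vertex group that is not cyclic, and we do not know whether $A_{L_3}$ itself has a one-relator quotient with unsolvable word problem.

\begin{Not}
We write $x^y=y^{-1}xy$ and $[x,y]=xyx^{-1}y^{-1}$, and $\ncl{g}$ denotes the normal closure of $g$. For $w\in K*\gen{t}$ we put $\gen{K,t\mid w}=(K*\gen{t})/\ncl{w}$.
\end{Not}

Section \ref{sec:eli} discusses effective local indicability and constructs the vertex group for our counterexample. Theorem C is proved in Section \ref{sec:C}, and direct products are treated in Section \ref{sec:DP}. Section \ref{sec:lines} contains the proofs of Proposition 1 and Corollary \ref{cor:powers}. Theorems A and B are deduced in Section \ref{sec:AB}.

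\section{Effective Local Indicability}\label{sec:eli}

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. A countable group is \emph{computable} if its elements are coded so that equality and the group operations are computable. For a finitely generated group this means that the word problem is solvable.

We shall often use the following remark. Suppose that a group is recursively presented, and that an element is known to lie in the subgroup generated by a recursively enumerable set. Then an expression for the element in those generators can be found by search.

The next definition is condition (2) in the definition of algorithmic local indicability in \cite{AK}, without the condition on membership; compare \cite{DH}.

\begin{Def}
A computable group is \emph{effectively locally indicable} if there is an algorithm which, given elements $g_1,\dots,g_k$ that are not all trivial, returns the values on $g_1,\dots,g_k$ of a non-zero homomorphism $\gen{g_1,\dots,g_k}\to\Z$.
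\end{Def}

The arguments for the following lemma are those of \cite[Section 2]{AK}.

\begin{Lem}\label{lem:closure}
\begin{enumerate}
\item[(i)] Let $\pi\colon G\to Q$ be a computable homomorphism of computable groups. If $Q$ and $\ker\pi$ are effectively locally indicable, then so is $G$. In particular, poly-(infinite cyclic) groups are effectively locally indicable.
\item[(ii)] If $A$ and $B$ are effectively locally indicable, then so are $A\times B$ and $A*B$, uniformly in the algorithms for $A$ and $B$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), use the algorithm of $Q$ if some $\pi(g_i)$ is non-trivial, and that of $\ker\pi$ otherwise. This also deals with $A\times B$. The kernel of $A*B\to A\times B$ is free on the commutators $[a,b]$ with $a\neq1\neq b$. We can rewrite its elements in this basis, and Nielsen reduction then gives a basis of any finitely generated subgroup. So the kernel is effectively locally indicable, and (i) applies.
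\end{proof}

Thompson's group $F$ consists of the piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes that are powers of $2$. We need the following facts from \cite{CFP}. The group $F$ is torsion-free and contains $\Z^k$ for every $k$. Its derived subgroup $F'$ is a non-abelian simple group that lies in every non-trivial normal subgroup, so $F'$ has trivial centraliser. Finally,
\begin{equation}\label{eq:F}
F=\gen{x_0,x_1\mid [x_0x_1^{-1},x_2],\ [x_0x_1^{-1},x_3]},\qquad x_2=x_1^{x_0},\quad x_3=x_2^{x_0}.
\end{equation}

The group $F$ is effectively locally indicable. Indeed, given $f_1,\dots,f_k$, not all trivial, we can compute the largest $x$ such that they all fix $[0,x]$ pointwise. The base $2$ logarithm of the right derivative at $x$ is then a non-zero homomorphism on $\gen{f_1,\dots,f_k}$.

In the next lemma we use a function of sparse support in a wreath product, a device due to B.~H.~Neumann and H.~Neumann \cite{NN}.

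\begin{Lem}\label{lem:Y}
There is a finitely generated, effectively locally indicable group $Y$ such that every quotient of $Y$ has solvable word problem, while some two-generator subgroup of $Y$ has unsolvable membership problem.
\end{Lem}

\begin{proof}
For $n\geq 0$, let $\alpha_n,\beta_n\in F$ be the rescaled copies of $x_0,x_1$ supported on $I_n=[2^{-n-1},2^{-n}]$. Choose a computable function $\nu\colon\N\to\N$ whose image is not recursive. Define $\phi\colon\Z\to F$ by
$$\phi(2^{2k})=\alpha_{\nu(k)},\qquad \phi(2^{2k+1})=\beta_{\nu(k)}\qquad(k\geq0),$$
and $\phi(x)=1$ for all other $x$. Form $F^{\Z}\rtimes\gen{t}$, where $(t\psi t^{-1})(x)=\psi(x+1)$, and identify $F$ with the functions supported at $0$. Put
$$Y=\gen{F,\phi,t},\qquad H=\gen{\phi,t},\qquad \phi_i=t^i\phi t^{-i}.$$
Then $D=\bigoplus_\Z F$ and $D'=\bigoplus_\Z F'$ are normal subgroups of $Y$. A non-zero integer is a difference of two powers of $2$ in at most one way. Hence, for $i\neq j$, the supports of $\phi_i$ and $\phi_j$ share at most one point, and we can compute their intersection.

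\emph{Effective local indicability.} A word in the generators of $Y$ can be rewritten as $\psi t^e$, where $\psi$ is a product of elements of $D$ and of functions $\phi_i^{\pm1}$, with $i$ in a finite set. Let $e_i$ be the exponent sum of $\phi_i$ in this product. Outside a computable finite subset of $\Z$, the factors from $D$ are trivial and the supports of these $\phi_i$ are disjoint. There $\psi$ agrees with $\prod_i\phi_i^{e_i}$. As $F$ is torsion-free, $\psi\in D$ if and only if all the $e_i$ vanish, and in that case we can list the non-trivial values of $\psi$.

It follows that $Y$ has solvable word problem and that $Y/D\cong\Z\wr\Z$. The groups $D$ and $\bigoplus_\Z\Z$ are effectively locally indicable, by projection to a coordinate at which one of the given elements is non-trivial. Two applications of Lemma \ref{lem:closure}(i) show that $Y$ is effectively locally indicable.

\emph{Quotients.} The group $Y\cap F^\Z$ is generated by $D$ and the $\phi_i$, and any two of these generators commute modulo $D'$. So $Y/D'$ is metabelian. The group $D'$ is a direct sum of non-abelian simple groups that are permuted transitively by $\gen{t}$, so it is a minimal normal subgroup of $Y$. Its centraliser in $Y$ is trivial, and therefore every non-trivial normal subgroup of $Y$ contains it. Thus every proper quotient of $Y$ is finitely generated and metabelian. Such groups have solvable word problem \cite{BCR}.

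\emph{Membership.} If $n=\nu(k)$, then the supports of $\phi_{2^{2k}}$ and $\phi_{2^{2k+1}}$ meet exactly at $0$, and
$$[\alpha_n,\beta_n]=[\phi_{2^{2k}},\phi_{2^{2k+1}}]\in H.$$
If $n$ is not in the image of $\nu$, then every value of every element of $H\cap F^\Z$ fixes $I_n$ pointwise, and so $[\alpha_n,\beta_n]\notin H$. Hence the membership problem for $H$ is unsolvable.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We rely on the following theorem of Brodskii \cite{Brodskii} and Howie \cite{Howie81}.

\begin{Thm}\label{thm:BH}
If $A$ and $B$ are locally indicable and $w\in A*B$ is not conjugate into $A$, then $A$ naturally embeds in $(A*B)/\ncl{w}$.
\end{Thm}

\begin{Lem}\label{lem:restrict}
Let $K$ be locally indicable and let $H\leq K$. Let $J$ be either $\gen{t}$ or $t^{-1}Lt$ with $L\leq K$, so that $H*J\leq K*\gen{t}$. Suppose that $w\in H*J$ is not conjugate into $K$ in $K*\gen{t}$. Then $G_0=(H*J)/\ncl{w}$ embeds in $G=\gen{K,t\mid w}$, and $G_0\cap K=H$.
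\end{Lem}

\begin{proof}
By Theorem \ref{thm:BH}, $H$ embeds in $G_0$. If $J=\gen{t}$, then $G=K*_HG_0$. If $J=t^{-1}Lt$, then $w$ is not conjugate into $J$, so $J$ also embeds in $G_0$. In this case $G$ is the HNN-extension of $K*_HG_0$ in which $t$ conjugates $L$ to $J$.
\end{proof}

The next proof is a Magnus induction, as in \cite{AK, BBaumslag, Brodskii}. Membership tests in $K$ are avoided by passing to a subgroup that contains the coefficients of the input word as well as those of the relator.

\begin{Prop}\label{prop:member}
There is an algorithm which, given the algorithms of an effectively locally indicable group $K$ and elements $w,u\in K*\gen{t}$, with $w$ not conjugate into $K$, decides whether $u\in K$ in $G=\gen{K,t\mid w}$.
\end{Prop}

\begin{proof}
We may assume that $u\notin K$ in $K*\gen{t}$. Conjugate $w$, and multiply $u$ on both sides by elements of $K$, so that
$$w=t^{\eps_1}k_1\cdots t^{\eps_l}k_l,\qquad u=t^{\delta_1}h_1t^{\delta_2}\cdots h_{m-1}t^{\delta_m},$$
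where $\eps_i,\delta_j=\pm1$ and $k_i,h_j\in K$, the word $w$ is cyclically reduced, and $u$ is reduced. The \emph{corners} are the subwords $t^{\eps_i}k_it^{\eps_{i+1}}$, with $i$ read modulo $l$, and the subwords $t^{\delta_j}h_jt^{\delta_{j+1}}$, with $1\leq j<m$. The middle term of a corner is its \emph{coefficient}. We use induction on $(l,m)$ in the lexicographic order, for all $K$ simultaneously.

\medskip
\textbf{Step 1: a homomorphism to $\Z$.} We first choose subgroups $H$ and $J$.

(a) Suppose that some corner has the form $t^\eps kt^\eps$. The automorphism that fixes $K$ and sends $t^\eps$ to $t^\eps k^{-1}$ changes neither $(l,m)$ nor the answer. So we may assume that $k=1$. Let $H$ be generated by all the coefficients, and let $J=\gen{t}$. If $H=1$, then $w=t^{\pm l}$ and $u=t^{\pm m}$, and the answer is yes exactly when $l$ divides $m$. We therefore assume that $H\neq1$.

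(b) Suppose that there is no such corner. Then the signs alternate in $w$ and in $u$, and $t$ has exponent sum zero in $w$. If $m$ is odd, the answer is no. If $m$ is even, we may assume that $\delta_1=\eps_1=-1$, after inverting $t$ and cyclically permuting $w$ if necessary. Let $H$ be generated by the coefficients of the corners $tkt^{-1}$, let $L$ be generated by those of the corners $t^{-1}kt$, and let $J=t^{-1}Lt$. Both $H$ and $L$ are non-trivial, because $w$ is cyclically reduced.

In either case $w,u\in H*J$, and we can compute non-zero homomorphisms $H\to\Z$ and $J\to\Z$. Extend each by zero on the other factor. The two extensions are linearly independent, so a suitable integer combination of them is a non-zero homomorphism $\chi\colon H*J\to\Z$ with $\chi(w)=0$.

\medskip
\textbf{Step 2: rewriting.} Let $\widehat K=K\times\gen{s}$, where $s$ has infinite order. Define a homomorphism $\theta\colon H*J\to\widehat K*\gen{t}$ by $\theta(h)=hs^{\chi(h)}$ for $h\in H$, and by
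$$\theta(t)=ts^{\chi(t)}\ \text{ in case (a)},\qquad \theta(t^{-1}kt)=t^{-1}ks^{\chi(t^{-1}kt)}t\ \text{ in case (b)}.$$
Put $\widehat G=\gen{\widehat K,t\mid\theta(w)}$. Then $u\in K$ in $G$ if and only if $\theta(u)\in\widehat K$ in $\widehat G$. Indeed, if $u\in K$ in $G$, then $u\in H$ in $(H*J)/\ncl{w}$ by Lemma \ref{lem:restrict}, and we apply $\theta$. The converse follows by setting $s=1$.

The map $\theta$ inserts a power of $s$ into each corner, and at least one of these powers is non-trivial. In case (a) with $\chi(t)\neq0$, this happens at the corner $t^\eps t^\eps$. In the remaining cases it holds because $\chi\neq0$, and $H$ and $L$ are generated by coefficients.

The elements of $\widehat K*\gen{t}$ with exponent sum zero in $s$ form the free product of $K$ with the free group on the letters $t_n=s^nts^{-n}$, $n\in\Z$. This subgroup contains $\theta(w)$ and $\tilde u=\theta(u)s^{-\chi(u)}$. These two words are obtained from $w$ and $u$ by attaching a subscript to each letter $t$. The two subscripts at a corner differ by the exponent of $s$ inserted there.

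Let $w_n$ be the conjugate of $\theta(w)$ by a power of $s$ whose least subscript is $n$, and let $n+d$ be its greatest subscript. Then $\widehat G=\widetilde G\rtimes\gen{s}$, where
$$\widetilde G=\gen{K,\ t_n\ (n\in\Z)\mid w_n\ (n\in\Z)}.$$
It remains to decide whether $\tilde u\in K$ in $\widetilde G$.

\medskip
\textbf{Step 3: the case $d=0$.} Here $\widetilde G$ is the free product of the copies $\gen{K,t_n\mid w_n}$ of $G$, amalgamated over $K$. The subscript does not change at any corner of $w$, so it changes at some corner of $u$. Cut $\tilde u$ at all such corners. This gives at least two segments, each with a single subscript and with fewer than $m$ letters $t_n^{\pm1}$. By induction we can decide which segments lie in $K$.

If none does, then $\tilde u\notin K$ by the normal form theorem for amalgamated products. If one does, we find the element of $K$ that it represents and substitute this for the corresponding segment of $u$. The new word is equal to $u$ in $G$ and has smaller $m$, so induction applies.

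\medskip
\textbf{Step 4: the case $d>0$.} For $i\leq j+1$ put
$$G[i,j]=\gen{K,\ t_i,\dots,t_j\mid w_n\ (i\leq n\leq j-d)},$$
so that $G[i,i-1]=K$. We claim that, for $i\leq j$, the groups $G[i+1,j]$ and $G[i,j-1]$ embed in $G[i,j]$, and that membership in them is decidable, uniformly in $i$ and $j$. We prove this by a second induction, on $j-i$.

If $j-i<d$, there are no relators and the claim is clear.

If $j-i=d$, the only relator is $w_i$. Regard it as a word in $t_i$ over $G[i+1,j]$. This last group is the free product of $K$ and a free group, so it is effectively locally indicable by Lemma \ref{lem:closure}. The word $w_i$ is cyclically reduced, since erasing its subscripts gives $w$. It involves $t_i^{\pm1}$ at least once, and fewer than $l$ times because $t_j$ also occurs. Theorem \ref{thm:BH} and the main induction hypothesis now give the claim for $G[i+1,j]$. The same argument with $t_j$ gives it for $G[i,j-1]$.

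If $j-i>d$, put $M=G[j-d,j-1]$. By the previous case, $M$ embeds in $G[j-d,j]$ with decidable membership. It also embeds in $G[i,j-1]$ with decidable membership, by the second induction applied along the chain
$$M\leq G[j-d-1,j-1]\leq\dots\leq G[i,j-1].$$
Comparing presentations, we see that
$$G[i,j]=G[i,j-1]*_MG[j-d,j].$$
We can compute reduced forms in this amalgam, and so we can decide membership in its first factor. The argument for $G[i+1,j]$ is symmetric, and the claim is proved.

It follows that $\widetilde G$ is the directed union of the groups $G[i,j]$. Choose $i$ and $j$ with $\tilde u\in G[i,j]$. Descending the chain $G[i,j]\geq G[i,j-1]\geq\dots\geq G[i,i-1]=K$, we decide whether $\tilde u\in K$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $K=A\times B$, and identify $A*B$ with the subgroup $A*t^{-1}Bt$ of $K*\gen{t}$. Then $w$ is not conjugate into $K$. By Lemma \ref{lem:restrict}, an element $u\in A*B$ lies in $A$ in $(A*B)/\ncl{w}$ if and only if it lies in $K$ in $\gen{K,t\mid w}$. Proposition \ref{prop:member} decides this. If $u\notin A$, then $u\neq1$. If $u\in A$, we find the element of $A$ that it represents and test whether that element is trivial in $A$. By Theorem \ref{thm:BH}, this solves the word problem.
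\end{proof}

\section{Direct products}\label{sec:DP}

For $a\in A$, let $[a,A]$ be the subgroup generated by the commutators $[a,x]$ with $x\in A$. It is normal in $A$. We need an explicit form of the results of \cite[Section 4]{AK}; part (ii) below is Proposition 1 of that paper.

\begin{Lem}\label{lem:DP}
Let $A$ and $B$ be finitely generated groups, let $a\in A$ and $b\in B$, and put $G=(A\times B)/\ncl{(a,b)}$.
\begin{enumerate}
\item[(i)] We have $\ncl{(a,b)}=\bigcup_{k\in\Z}\,a^k[a,A]\times b^k[b,B]$. The kernel $Z$ of the map $G\to A/\ncl{a}\times B/\ncl{b}$ is central and is generated by $(a,1)$.
\item[(ii)] If $A$, $B$, $A/\ncl{a}$ and $B/\ncl{b}$ have solvable word problem, then so does $G$.
\item[(iii)] If $A$ is a right-angled Artin group and $a\neq1$, then $a$ has infinite order modulo $[a,A]$. If $A$ and $B$ are both right-angled Artin groups, the algorithm in (ii) is uniform in $a$, $b$ and the four given algorithms.
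\end{enumerate}
\end{Lem}

\begin{proof}
(i) Taking commutators of $(a,b)$ with elements of the two factors shows that $[a,A]\times[b,B]\leq\ncl{(a,b)}$. Modulo this subgroup, $(a,1)$ and $(1,b)$ are central. Both assertions follow.

(ii) Given $(x,y)$, first test whether $x\in\ncl{a}$ and $y\in\ncl{b}$. If not, then $(x,y)\neq1$ in $G$. If so, search for integers $k,k'$ with $x\in a^k[a,A]$ and $y\in b^{k'}[b,B]$. Then $(x,y)=(a,1)^{k-k'}$ in $G$. To finish we need only the order of $Z$, which does not depend on $(x,y)$.

(iii) The lower central series $(\gamma_i)$ of a right-angled Artin group has trivial intersection and torsion-free factors \cite{DK}. If $a\in\gamma_i\smallsetminus\gamma_{i+1}$, then $[a,A]\leq\gamma_{i+1}$, and this proves the first assertion. For two right-angled Artin groups, (i) now shows that $Z$ is trivial if $a=1$ or $b=1$, and infinite otherwise. So the order of $Z$ can be computed.
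\end{proof}

\section{Complements of lines}\label{sec:lines}

\begin{proof}[Proof of Proposition 1]
Put $H=\gen{r_1,\dots,r_m}$ and $c_j=q^{-j}p_0q^j$.

\emph{The group $H$ centralises $c_m$ in $G/\ncl{g}$.} If $j<m$ and $x\in\gen{p_0,\dots,p_j}$, then $x$ commutes with $p_i$ for all $i\geq j+2$. Hence
$$x^q=x^{p_{j+1}\cdots p_1}\in\gen{p_0,\dots,p_{j+1}}.$$
Thus $c_j\in\gen{p_0,\dots,p_j}$ for $0\leq j\leq m$, and so $c_0,\dots,c_{m-1}$ centralise $Y$. It follows that
\begin{equation}\label{eq:shift}
c_j^{\,yq}=c_{j+1}\qquad(0\leq j<m,\ y\in Y).
\end{equation}
In particular $c_0^{\,g}=c_m^{\,q}$, and therefore $c_m^{\,q}=c_0$ in $G/\ncl{g}$.

Set $r_{m+1}=1$, and read the subscripts of the $r_i$ modulo $m+1$. For each $i$, the word
$$q\,(r_{i+1}q)\cdots(r_{i+m}q)\,r_i$$
is a cyclic permutation of $g$. Conjugate $c_m$ by this word in $G/\ncl{g}$. The first factor $q$ takes $c_m$ to $c_0$, and by \eqref{eq:shift} the $m$ bracketed factors take $c_0$ back to $c_m$. As the whole word is trivial, $c_m^{\,r_i}=c_m$.

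\emph{No other element of $Y$ centralises $c_m$.} We construct a right action of $G/\ncl{g}$ on a set. Let $t$ be a new letter, let $w=(r_1t)\cdots(r_mt)\,t$, and let $W=\gen{H,t\mid w}$. By Theorem \ref{thm:BH}, $H$ is a subgroup of $W$.

Let $\Omega_0=\{0,1,\dots,m\}$. Make it a $W$-set by letting $H$ act trivially and $t$ act as $i\mapsto i+1$ modulo $m+1$. Let $\Omega_1=\{0,\dots,m-1\}\sqcup H\backslash Y$, a $Y$-set in which $0,\dots,m-1$ are fixed points. Identifying $m$ with the coset $H$ makes $\Omega_0$ an $H$-subset of $\Omega_1$. For $i\geq1$ define
$$\Omega_{i+1}=\Omega_{i-1}\sqcup\big((\Omega_i\smallsetminus\Omega_{i-1})\times_HX_i\big),$$
where $X_i=W$ for odd $i$ and $X_i=Y$ for even $i$. An $H$-set embeds in the $X_i$-set induced from it. So $\Omega_{i+1}$ is an $X_i$-set that contains $\Omega_{i-1}$ as an $X_i$-subset and $\Omega_i$ as an $H$-subset.

Let $\Omega$ be the union of the $\Omega_i$, together with one further point $-1$ that is fixed by $W$ and $Y$. Then $Y$ and $t$ act on $\Omega$, and $w$ acts trivially. The group $Y$ fixes $-1,0,\dots,m-1$, and the stabiliser of $m$ in $Y$ is $H$.

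For $0\leq i<m$, let $p_i$ act as the transposition $(i-1,\,i)$. Let $p_m$ act as $t(p_{m-1}\cdots p_1)^{-1}$, so that $q$ acts as $t$. On $\{-1,\dots,m\}$ the permutation $t$ is the product $(m-1,\,m)\cdots(1,\,2)(0,\,1)$. Hence $p_m$ restricts to the transposition $(m-1,\,m)$ on this set.

If $j\geq i+2$, then the group at the vertex $j$ fixes both of the points moved by $p_i$. So the defining relations of $G$ hold. Since $g$ acts as $w$, we have an action of $G/\ncl{g}$, in which $c_m$ is the transposition $(-1,\,m)$. An element $y\in Y$ that commutes with this transposition fixes $m$, and so lies in $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Let $Y=F_2\times F_2$. By \cite{Mikhailova}, it has a subgroup $\gen{y_1,\dots,y_k}$, with $k\geq2$, whose membership problem is unsolvable. Take $m=n(k+1)-1$ in Proposition 1. Then $G$ is a right-angled Artin group. Put $h=(y_1q)\cdots(y_kq)\,q$. Then $h^n=(r_1q)\cdots(r_mq)\,q$, where the sequence $r_1,\dots,r_m,1$ consists of $n$ copies of $y_1,\dots,y_k,1$. By Proposition 1, a solution of the word problem in $G/\ncl{h^n}$ would decide membership in $\gen{y_1,\dots,y_k}$.
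\end{proof}

For $L_3$ with infinite cyclic vertex groups we have the following.

\begin{Lem}\label{lem:Thompson}
Let $A_{L_3}=\gen{a,b,c,d\mid[a,b],[b,c],[c,d]}$, and let
$$g=(ad)^2b^{-1}(ad)^{-1}c^{-1}.$$
Then $A_{L_3}/\ncl{g}$ is an HNN-extension of Thompson's group $F$.
\end{Lem}

\begin{proof}
Put $x_0=ad$ and $x_1=x_0bx_0^{-1}$, and define $x_2$ and $x_3$ as in \eqref{eq:F}. Then $a=x_0d^{-1}$ and $b=x_2$, and the relation $g=1$ reads $c=x_0x_1^{-1}$. Eliminating $a$, $b$ and $c$, we obtain
$$A_{L_3}/\ncl{g}=\gen{x_0,x_1,d\mid x_2^{\,d}=x_3,\ [c,x_2]=1,\ c^{\,d}=c},$$
where $c$ now abbreviates $x_0x_1^{-1}$. Conjugating the second relation by $d$ gives $[c,x_3]=1$. By \eqref{eq:F}, the group is therefore $\gen{F,d\mid c^{\,d}=c,\ x_2^{\,d}=x_3}$. Each of the commuting pairs $(c,x_2)$ and $(c,x_3)$ maps to a basis of $F/F'\cong\Z^2$. So each is a basis of a free abelian subgroup of $F$, and the last presentation is that of an HNN-extension.
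\end{proof}

\section{Proof of Theorems A and B}\label{sec:AB}

By a theorem of Seinsche \cite{Seinsche}, the vertex set of a cograph with at least two vertices has a partition $V=V_1\sqcup V_2$ into non-empty sets such that either no edge, or every possible edge, joins $V_1$ to $V_2$. We call $\ga$ a \emph{disjoint union} or a \emph{join} accordingly. A graph product over $\ga$ is then the free product or the direct product, respectively, of the graph products over the smaller cographs $\ga_{V_1}$ and $\ga_{V_2}$. By Lemma \ref{lem:closure}, it is effectively locally indicable whenever its vertex groups are.

We also need a theorem of Howie \cite{Howie84}. Let $A$ and $B$ be locally indicable, let $w\in A*B$ be conjugate into neither factor, and let $G=(A*B)/\ncl{w}$. Then there is a finite cyclic subgroup $C\leq G$ such that
$$H^n(G;M)\cong H^n(A;M)\times H^n(B;M)\times H^n(C;M)$$
for all $n\geq3$ and all $G$-modules $M$. In particular,
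\begin{equation}\label{eq:cd}
\cd_\Q G\leq\max\{2,\ \cd_\Q A,\ \cd_\Q B\}.
\end{equation}

\begin{proof}[Proof of Theorem B]
(i)$\Rightarrow$(ii). We use induction on $|V|$, the case of one vertex being the hypothesis. Let $g\in\ga\mathfrak{G}$, and let $A$ and $B$ be the graph products over $\ga_{V_1}$ and $\ga_{V_2}$. There are three cases.

If $\ga$ is a join, we apply the induction hypothesis and Lemma \ref{lem:DP}(ii).

If $\ga$ is a disjoint union and $g$ is conjugate into a factor, we may assume that $g\in A$. The quotient is then $(A/\ncl{g})*B$, and both factors have solvable word problem by induction.

If $\ga$ is a disjoint union and $g$ is conjugate into neither factor, we apply Theorem C.

(i)$\Rightarrow$(iii). We follow the same induction. Cyclic groups and right-angled Artin groups have finite cohomological dimension over $\Q$, and this property is preserved by extensions and by free products. Together with Lemma \ref{lem:DP}(i), this settles the base of the induction and the first two cases. The third case follows from \eqref{eq:cd}.

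(iii)$\Rightarrow$(iv). This holds because $F$ contains $\Z^k$ for every $k$.

It remains to show that (ii) and (iv) both fail if $\ga_U\cong L_3$ for some $U\subseteq V$. Let $G$ be any graph product over $\ga$, let $G_U$ be the graph product over $\ga_U$, and let $g\in G_U$. Killing the vertex groups outside $U$ shows that $G_U/\ncl{g}$ is a retract of $G/\ncl{g}$, and hence a subgroup. So (iv) fails by Lemma \ref{lem:Thompson}.

For (ii), identify $\ga_U$ with $\Delta_2$. Place the group $Y$ of Lemma \ref{lem:Y} at the vertex $3$, and infinite cyclic groups at all other vertices of $\ga$. This family satisfies the hypotheses of (ii). Let $\gen{r_1,r_2}\leq Y$ have unsolvable membership problem, and put $g=r_1qr_2q^2$ with $q=p_2p_1$. By Proposition 1, the finitely generated group $G_U/\ncl{g}$ has unsolvable word problem. Hence so does $G/\ncl{g}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
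(i) Solvability is a special case of Theorem B. The induction used there is uniform. The partition of $V$ can be computed, cyclic reduction in a free product tells us which of the three cases occurs, and the algorithms of Theorem C and Lemma \ref{lem:DP}(iii) are uniform.

(ii) Suppose first that $U$ is not admissible. Then there are distinct non-adjacent vertices $u,u'\in U$, and a vertex $v\notin U$ adjacent to $u$. The element $g=v^{-1}u'$ is not conjugate into $A_U$, as one sees in the abelianisation. However, the non-trivial element $[u,u']$ of $A_U$ lies in $\ncl{g}$.

Now suppose that $U$ is admissible and that $g$ is not conjugate into $A_U$. We prove that $A_U\cap\ncl{g}=1$ by induction on $|V|$. We have $U\neq V$, and we may assume that $U\neq\emptyset$. So $|V|\geq2$.

\textbf{Case 1: $\ga$ is disconnected.} If $U$ is a union of components, then $A_\ga=A_U*A_{V\smallsetminus U}$, and Theorem \ref{thm:BH} applies. Otherwise some vertex of $U$ has a neighbour outside $U$. This vertex is a node of $\ga_U$, so $U$ lies in the vertex set $V_1$ of a single component. If $g$ is not conjugate into $A_{V_1}$, then $A_{V_1}$ embeds in the quotient by Theorem \ref{thm:BH}. If it is, we may assume that $g\in A_{V_1}$. Then $A_{V_1}/\ncl{g}$ is a free factor of $A_\ga/\ncl{g}$, and $A_U$ embeds in it by induction.

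\textbf{Case 2: $\ga$ is a join.} Write $g=(g_1,g_2)\in A_{V_1}\times A_{V_2}$, and put $U_i=U\cap V_i$. The set $U_i$ is admissible in $\ga_{V_i}$. By symmetry we may assume that $g_1$ is not conjugate into $A_{U_1}$. Then $g_1\neq1$ and $U_1\neq V_1$. Consequently every vertex of $U_2$ has a neighbour outside $U$, and so $\ga_{U_2}$ is complete.

Let $(x,y)\in A_U\cap\ncl{g}$. By Lemma \ref{lem:DP}(i), there is an integer $k$ with
$$x\in g_1^k[g_1,A_{V_1}],\qquad y\in g_2^k[g_2,A_{V_2}].$$
The induction hypothesis gives $x=1$, and Lemma \ref{lem:DP}(iii) then gives $k=0$. So $y$ lies in the derived subgroup of $A_{V_2}$. Since $\ga_{U_2}$ is complete, $A_{U_2}$ embeds in the abelianisation of $A_{V_2}$. Hence $y=1$.
\end{proof}

\begin{Ex}
Let $\ga$ be the disjoint union of a cycle of length four and a point, so that $A_\ga=(F_2\times F_2)*\Z$. This group is neither starred nor a direct product of starred groups. By Theorem A, all of its one-relator quotients have solvable word problem. The proper non-empty subsets $U$ for which the Freiheitssatz holds are exactly the five vertices, the four edges and the whole cycle.
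\end{Ex}

\end{document}
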